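\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Cost}{\mathtt{Cost}}

\title{A Halving Proof of the Convex Characterization\\ of Automated Market Makers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abernethy, Chen, and Vaughan showed that five natural conditions force a market maker to use a convex cost function whose prices fill out the convex hull of the security payoffs. We give a simpler proof, based on cutting a trade in half repeatedly. The cost per unit can only fall, it never falls below the worst payoff, and it converges to the instantaneous price. Both convexity and the restriction on prices follow from this one sequence. The proof invokes no theorem of convex analysis, and it applies to arbitrary outcome spaces and payoffs. We also show by example that the original equality of sets must in general be read up to closure.
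\end{abstract}

\section{Introduction}

A \emph{prediction market} turns opinions about the future into prices. Suppose that a security pays \$1 if a certain river floods next spring. A trader who thinks a flood is more likely than the price suggests will buy, one who thinks it less likely will sell, and the resulting price serves as a forecast. An \emph{automated market maker} supports this process by quoting a cost for every trade. When many related securities are on offer, its quotes must be consistent with one another, and it is not obvious which pricing rules are acceptable.

Abernethy, Chen, and Vaughan~\cite{ACV10} answered this question with five axioms. The first produces a cost function. Their main theorem \cite[Theorem~2]{ACV10} says that the other four make this function convex and identify its set of prices with the convex hull of the payoffs.

Their proof is brief, but it draws on three results of convex analysis. It passes from midpoint convexity to convexity by Jensen's theorem, from convexity to the tangent inequality, and from there to an arbitrage opportunity by the separating hyperplane theorem.

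In this paper, we obtain the tangent inequality directly from the axioms, before convexity is known. The same limit carries the absence of arbitrage from finite trades to instantaneous prices. The first two results are then unnecessary, and the third comes down to testing one explicit trade. The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:boundary} explains the role of boundary prices and is not used in that proof.

\paragraph{Preliminaries and Related Work:}
A cost function based market maker~\cite{H03,CP07} records the vector $q$ of shares sold so far and charges $C(q+r)-C(q)$ for a further bundle $r$. Its instantaneous prices are $\nabla C(q)$. The best known example is Hanson's Logarithmic Market Scoring Rule (LMSR)~\cite{H03}.

The model and both theorems below are due to Abernethy et al.~\cite{ACV10}. Their journal version \cite[Theorem~3.2]{ACV13} takes the closure of the price set, as we do. Later characterizations by Frongillo and Waggoner~\cite{FW18} and by Frongillo, Papireddygari, and Waggoner~\cite{FPW23} start from different axioms. The closest recent work is by Cotton \cite[Propositions~1 and~11]{C26}, who observes that convexity plays no part in excluding arbitrage, and that a small trade in a separating direction exploits any price outside the hull. The right half of our inequality~\eqref{eq:key} is this observation. Cotton drops information incorporation and does not reprove the characterization.

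Our tools are classical. Comparing the difference quotients of a midpoint convex function goes back to Jensen~\cite{J06}, and rescaling by powers of two is familiar from Hyers~\cite{H41}. The nearest point argument is the textbook proof of separation \cite[Section~2.5.1]{BV04}, and it also underlies de~Finetti's geometric treatment of coherence~\cite{dF74}. Our contribution is to arrange these ideas so that one sequence gives both parts of the theorem.

\section{A Direct Route from the Axioms to the Convex Hull}

Let $\Out$ be a nonempty set of outcomes, possibly infinite. There are $K$ securities, with payoffs given by a function $\rho:\Out\to\R^K$, so that a bundle $r\in\R^K$ pays $\rho(o)\cdot r$ in outcome $o$. We do not need $\rho$ to be bounded or nonnegative. We write $H$ for the convex hull of $\rho(\Out)$, a bar for closure, and $\|\cdot\|$ for the Euclidean norm.

\subsection{Recalling the Conditions on the Market Maker}

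Let $\Cost(r\mid r_1,\dots,r_t)$ be the charge for $r$ after the bundles $r_1,\dots,r_t$ have been sold. As is implicit in~\cite{ACV10}, buying nothing at the outset is free: $\Cost(0\mid\emptyset)=0$. The first condition says that dividing an order leaves the total charge unchanged.

\begin{condition}[Path Independence]\label{c:path}
Every history $h$ and all bundles $r,s$ satisfy
$\Cost(r+s\mid h)=\Cost(r\mid h)+\Cost(s\mid h,r)$.
\end{condition}

A telescoping sum then reduces the history to a single vector.\footnote{Proofs not given in the text are collected in the appendix.}

\begin{theorem}\label{t:potential}
Assume Condition~\ref{c:path} and set $C(q)=\Cost(q\mid\emptyset)$. After any history whose bundles sum to $q$, the bundle $r$ costs $C(q+r)-C(q)$.
\end{theorem}

The remaining conditions concern $C$. First, very small trades should have a definite price per unit.

\begin{condition}[Existence of Instantaneous Prices]\label{c:diff}
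The function $C$ is differentiable on $\R^K$.
\end{condition}

We write $P=\{\nabla C(q):q\in\R^K\}$ for the set of these prices. Next, repeating a purchase should cost at least as much as making it the first time.

\begin{condition}[Information Incorporation]\label{c:info}
All $q,r\in\R^K$ satisfy $C(q+2r)-C(q+r)\ge C(q+r)-C(q)$.
\end{condition}

No trade should be profitable in every outcome.

\begin{condition}[No Arbitrage]\label{c:arb}
Given $q,r\in\R^K$, some outcome $o$ has $C(q+r)-C(q)\ge\rho(o)\cdot r$.
\end{condition}

Finally, prices should be able to represent any belief. In~\cite{ACV10}, a trader may take an infinite position to achieve this. Following~\cite{ACV13}, we read a price at infinity as a limit of prices at finite positions.

\begin{condition}[Expressiveness]\label{c:expr}
Every expected payoff vector $\mathbb{E}_{o\sim p}[\rho(o)]$, where $p$ is a distribution on $\Out$ for which this mean exists, belongs to $\overline P$.
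\end{condition}

\begin{theorem}\label{t:main}
If Conditions~\ref{c:diff}--\ref{c:expr} hold, then $C$ is convex and $\overline P=\overline H$. When $H$ is closed, the prices together with their limits therefore form exactly $H$. If in addition the prices required by Condition~\ref{c:expr} are attained at finite positions, then $P=H$.
\end{theorem}

The hull is closed whenever $\rho(\Out)$ is finite or compact. The statement in~\cite{ACV10} reads $P=H$ without qualification, but Section~\ref{sec:boundary} shows that this equality can fail if either proviso is removed.

\subsection{Proving the Characterization via Repeated Halving}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $q$, and put $x=\nabla C(q)$ and $f(r)=C(q+r)-C(q)$. Condition~\ref{c:info} says that $f(2r)\ge 2f(r)$. So for every bundle $r$,
\[
f(r)\;\ge\;2f(r/2)\;\ge\;4f(r/4)\;\ge\;\cdots\;\longrightarrow\;x\cdot r,
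\]
where the limit is the definition of the derivative. By Condition~\ref{c:arb} for the bundles $r/2^n$, every term is at least $\inf_o\rho(o)\cdot r$. Hence
\begin{equation}\label{eq:key}
C(q+r)-C(q)\;\ge\;\nabla C(q)\cdot r\;\ge\;\inf_{o\in\Out}\rho(o)\cdot r
\qquad\text{for all } q,r\in\R^K.
\end{equation}

\emph{The left inequality gives convexity.} If $q=\lambda a+(1-\lambda)b$ with $\lambda\in[0,1]$, average it over $r=a-q$ and $r=b-q$ with weights $\lambda$ and $1-\lambda$. The linear terms cancel, leaving $\lambda C(a)+(1-\lambda)C(b)\ge C(q)$.

\emph{The right inequality gives $P\subseteq\overline H$.} Let $y$ be a point of $\overline H$ nearest to $x$, and take $r=y-x$. For each $o$, the segment from $y$ to $\rho(o)$ lies in $\overline H$, so $\|r+t(\rho(o)-y)\|^2$ is minimized over $t\in[0,1]$ at $t=0$. Differentiating there gives $\rho(o)\cdot r\ge y\cdot r$. Now \eqref{eq:key} yields $x\cdot r\ge y\cdot r$, that is, $\|r\|^2\le0$. Thus $x=y\in\overline H$.

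Finally, every point of $H$ is an expected payoff. Condition~\ref{c:expr} therefore gives $H\subseteq\overline P$, and it gives $H\subseteq P$ if finite positions suffice. Together with $P\subseteq\overline H$, these inclusions give all the stated equalities.
\end{proof}

\subsection{Comparing the Two Arguments}

The proof in~\cite{ACV10} begins by asserting that a nonconvex $C$ must violate a midpoint inequality. This is Jensen's theorem, which is false without some regularity and is usually proved by an induction over dyadic weights followed by a density argument. The proof then uses the tangent inequality for convex functions, which takes a second limiting argument. Above, the only limit needed for \eqref{eq:key} is the one that defines the price, and convexity follows by adding two inequalities. The continuity of $C$ is never invoked.

The geometric content of separation remains, and we have proved it in place. Some such step is unavoidable in deriving $P\subseteq\overline H$ from Conditions~\ref{c:diff}--\ref{c:arb}. For the linear cost $C(q)=x\cdot q$, that implication says exactly that any $x\notin\overline H$ admits an $r$ with $x\cdot r<\rho(o)\cdot r$ for all $o$.

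\section{Examining the Boundary of the Price Region}\label{sec:boundary}

We now check that the closures in Theorem~\ref{t:main} are needed. Consider one security that pays $0$ or $1$, priced by the LMSR cost $C(q)=\log((1+e^q)/2)$. The price $e^q/(1+e^q)$ increases from $0$ at $-\infty$ to $1$ at $+\infty$, and the cost of $r$ lies between $0$ and $r$. All of the conditions hold, yet $P=(0,1)$ and $H=[0,1]$. The opposite inclusion can fail when the hull is not closed.

\begin{proposition}\label{p:example}
There is a market with two securities and bounded nonnegative payoffs that satisfies all five conditions, with every expected payoff attained at a finite position, and has $P\not\subseteq H$.
\end{proposition}

Such discrepancies occur only on the relative boundary of $H$. This is a standard property of convex gradients (compare \cite[Section~23]{R70}), and it also follows directly from~\eqref{eq:key}.

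\begin{proposition}\label{p:interior}
Under Conditions~\ref{c:diff}--\ref{c:expr}, every point in the relative interior of $H$ belongs to $P$.
\end{proposition}

For completeness, we include the converse to Theorem~\ref{t:main}, which is also due to Abernethy et al.~\cite{ACV13}.

\begin{proposition}\label{p:converse}
If $C$ is convex and differentiable and $\overline P=H$, then Conditions~\ref{c:diff}--\ref{c:expr} hold.
\end{proposition}

For a closed hull, then, Theorem~\ref{t:main} captures everything that the conditions require of a differentiable cost function.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{t:potential}}

This is the induction of~\cite{ACV10}, written as a sum. Using Condition~\ref{c:path} to split off $r_1$, then $r_2$, and so on, we obtain
\[
C(r_1+\dots+r_t)=\sum_{i=1}^{t}\Cost(r_i\mid r_1,\dots,r_{i-1}).
\]
For $t=0$ this reads $C(0)=0$. Subtract the identity for $t$ from the identity for $t+1$, with $r_{t+1}=r$. \qed

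\subsection{Proof of Proposition~\ref{p:example}}

Let $S\subset\R^2_+$ consist of the points at distance at most $1$ from the segment joining $(1,1)$ to $(2,1)$. Put $v=(1,0)$, $\Out=S\setminus\{v\}$, and $\rho(o)=o$. Every outcome has nonnegative second coordinate, and those with second coordinate $0$ have first coordinate greater than $1$. Hence $v\notin H$.

Up to an additive constant, define
\[
C(q)=\max_{z\in S}\left(z\cdot q-\tfrac12\|z\|^2\right).
\]
The unique maximizer is the point $\pi(q)$ of $S$ nearest to $q$, and $\pi$ is continuous by uniqueness and compactness. Substituting each maximizer into the other problem gives
\[
\pi(q)\cdot r\;\le\;C(q+r)-C(q)\;\le\;\pi(q+r)\cdot r.
\]
So $C$ is differentiable with $\nabla C=\pi$. In particular, $P=S$ contains $v$.

Condition~\ref{c:path} holds for any cost function, and Condition~\ref{c:info} holds because a maximum of affine functions is convex. Every expected payoff lies in the compact convex set $S=P$, which gives Condition~\ref{c:expr} with finite positions.

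For Condition~\ref{c:arb}, the cost of $r$ is at least $\min_{z\in S}z\cdot r$, so it suffices to find a minimizer other than $v$. If $v$ is a minimizer, then it also minimizes $z\cdot r$ over the unit disk centered at $(1,1)$. This forces $r=(0,c)$ with $c\ge0$, and then $(2,0)$ is a minimizer too. \qed

\subsection{Proof of Proposition~\ref{p:interior}}

Let $x$ lie in the relative interior of $H$, and write the affine hull of $H$ as $x+L$, where $L$ is a subspace of dimension $d$. By Theorem~\ref{t:main}, $P\subseteq x+L$, so we may assume $d\ge1$.

Choose an orthonormal basis $u_1,\dots,u_d$ of $L$ and an $\epsilon>0$ such that the $2d$ points $x\pm\epsilon u_j$ lie in $H$. Let $\delta=\epsilon/(2\sqrt d)$, and choose positions $q_1,\dots,q_{2d}$ whose prices approximate these points to within $\delta$. Each $q\in L$ has $|u_j\cdot q|\ge\|q\|/\sqrt d$ for some $j$, and hence $(\nabla C(q_i)-x)\cdot q\ge\delta\|q\|$ for some $i$. The left inequality of~\eqref{eq:key} at this $q_i$ gives
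\[
C(q)-x\cdot q\;\ge\;\delta\|q\|+\min_k\bigl(C(q_k)-\nabla C(q_k)\cdot q_k\bigr).
\]
The left side is continuous, so it attains a minimum over $L$ at some $q^*$. The vector $\nabla C(q^*)-x$ is then orthogonal to $L$. It also belongs to $L$, so it is zero. \qed

\subsection{Proof of Proposition~\ref{p:converse}}

Condition~\ref{c:diff} is assumed, and Condition~\ref{c:info} is convexity at the midpoint of $q$ and $q+2r$. By the mean value theorem, $C(q+r)-C(q)=z\cdot r$ for some $z\in P\subseteq H$. This is a weighted average of finitely many numbers $\rho(o)\cdot r$, so it is at least one of them, which gives Condition~\ref{c:arb}.

Finally, any expected payoff $x$ satisfies $x\cdot r\ge\inf_o\rho(o)\cdot r$ for all $r$. The nearest point argument of Section~\ref{sec:proof} uses only this inequality, so $x\in\overline H=\overline P$. This is Condition~\ref{c:expr}. \qed

\end{document}
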